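\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\cO{{\mathcal O}}
\newcommand\cD{{\mathcal D}}
\newcommand\bG{{\mathbb G}}
\newcommand\bK{{\mathbb K}}
\newcommand\bP{{\mathbb P}}
\newcommand\bU{{\mathbb U}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fv{{\mathfrak v}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
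\newcommand\id{\mathrm{id}}

\begin{document}

\title{Rational Finite Type Invariants Do Not Distinguish Surface Ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the analogue of Vassiliev's conjecture for compact oriented surfaces in the $3$-sphere is false over the rationals. On a surface of genus at least five, three tubes attached on one side can be knotted and linked arbitrarily without changing any rational finite type invariant of any order. In particular, the punctured boundary of every handlebody-knot of genus at least five has the invariants of the unknotted surface, and any two Seifert surfaces of a link become indistinguishable after finitely many trivial stabilizations. We deduce that in large genus the finite type invariants of a given order are exactly the Vassiliev invariants of the boundary, and that the fundamental heap separates surfaces that no rational finite type invariant separates. The proof determines the Zariski closure of the mapping class group under the Kontsevich integral, and uses the Kashiwara--Vergne theorem to linearize Haar measure in three variables.
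\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the strength of finite type invariants of compact oriented surfaces with boundary in $S^3$. We show that there are infinitely many knotted surfaces on which every rational finite type invariant, of every order, takes the same value as on an unknotted surface. Surfaces are drawn as thickened trivalent graphs \cite{Matsu}, and following Saito and Zappala \cite{SZ} we call them {\it surface ribbons}.

As for knots, there are two main sources of algebraic invariants of surface ribbons. One is colorings by self-distributive structures. An example is the fundamental heap of \cite{SZ}, whose relation to other invariants of surfaces is left open there. The other is finite type theory, in which crossings of strands are replaced by crossings of bands. It was introduced for surfaces by Eisermann \cite{Eis}, and it includes the coefficients of every power series invariant in which the squared braiding and the twist of a band are trivial to leading order. The Vassiliev invariants of the boundary link are finite type invariants of the surface, but there are others: Eisermann obtained some from the expansion of the Jones polynomial at $t=-1$, and asked for the precise relationship between the two classes \cite[Section~7.7]{Eis}. Vassiliev's conjecture asserts that finite type invariants distinguish all knots, and Habiro and Massuyeau \cite{HM} conjecture the same for bottom tangles, hence for surface ribbons with a chosen disk-band decomposition. We show that the statement fails once the decomposition is forgotten.

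We now describe the results. Write $S\approx S'$ if all $\Q$-valued finite type invariants agree on $S$ and $S'$, and let $S\# kT$ be $S$ with $k$ trivial handles added. The main result, Theorem~\ref{thm:main}, states that if $S$ is obtained from a surface $S_0$ of genus at least two by attaching three tubes on one side, then
\[
S\approx S_0\# 3T ,
\]
however the tubes are knotted and linked with each other and with $S_0$. It has the following consequences.
\begin{itemize}
\item The punctured boundary of any handlebody-knot of genus at least five is indistinguishable from the unknotted surface (Corollary~\ref{cor:handlebody}).
\item Any two Seifert surfaces of a link become indistinguishable after finitely many {\it trivial} stabilizations. The number needed does not depend on the order of the invariants (Corollary~\ref{cor:stable}).
\item Fix $n$ and the number of boundary components. In all sufficiently large genera, the invariants of order at most $n$ are exactly the Vassiliev invariants of order at most $n$ of the boundary (Theorem~\ref{thm:large}). This answers Eisermann's question for connected Seifert surfaces of large genus.
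\item After trivial stabilizations, which change the fundamental heap only by a free factor, every surface ribbon is indistinguishable from one whose fundamental heap is free (Corollary~\ref{cor:heap}).
\end{itemize}
Characteristic zero is necessary (Example~\ref{ex:clasp}). The surfaces that we compare are compressible and have the same boundary, so Vassiliev's conjecture for links is not affected.

The idea of the proof is as follows. A finite type invariant of a surface is a polynomial function of the Kontsevich integral of a spine. It is invariant under the mapping class group, and therefore under the Zariski closure of that group. We find in this closure a one-parameter group that extends over the handlebody formed by the three tubes and contracts it to a point. In the limit, the embedding of the handlebody is forgotten. Two results of independent interest produce this group. Theorem~\ref{thm:closure} identifies the Zariski closure, and shows that it contains the formal changes of coordinates, in all but two of the handles, that preserve Haar measure. Theorem~\ref{thm:haar} shows that Haar measure in three variables is Lebesgue measure in suitable coordinates given by Lie series. Scaling these coordinates is the required contraction.

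The closest earlier result on surfaces is that of Murakami and Ohtsuki \cite{MO}, who showed that finite type knot invariants obtained from Seifert matrices come from the Alexander polynomial. Our main tool is the Kontsevich integral of Habiro and Massuyeau \cite{HM}. The Lie algebra of Section~\ref{sec:algebra} lies in a version of their algebra of symplectic Jacobi diagrams \cite{HM09}, and Theorem~\ref{thm:closure} is a counterpart of Hain's grading of the Torelli Lie algebra \cite{Hain}. The correction factor for handle slides is modeled on \cite{LMMO}. Lemma~\ref{lem:klein} is a Klein bottle version of the genus one construction of Enriquez \cite{Enr} and of Alekseev, Kawazumi, Kuno and Naef \cite{AKKN}. The use of a bounded number of auxiliary variables in Proposition~\ref{prop:fields} was suggested by \cite{BC}.

Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:haar} and~\ref{sec:algebra} are algebraic, and Section~\ref{sec:closure} treats the mapping class group. The results on surface ribbons are proved in Section~\ref{sec:surfaces}.

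\section{Preliminaries}\label{sec:pre}

\subsection{Surface ribbons and finite type invariants}

A {\it surface ribbon} is a compact oriented surface in $S^3$ with non-empty boundary, up to isotopy. All surfaces in this article are connected. A {\it band move} on a diagram is either a change of a crossing of two bands, or the insertion of a full twist in a band.

\begin{definition}
An invariant $f$ of surface ribbons has {\it order at most $n$} if
\[
\sum_{I\subset\{0,\dots,n\}}(-1)^{|I|}f(S_I)=0
\]
for any $n+1$ band moves at distinct places of a diagram of any $S$. Here $S_I$ is the result of the moves indexed by $I$. An invariant is of {\it finite type} if this holds for some $n$. We write $S\approx S'$ if $f(S)=f(S')$ for all $\Q$-valued invariants $f$ of finite type.
\end{definition}

No relation is imposed between the values of $f$ on surfaces of different topological types.

A {\it tube}, or stabilization, is a $1$-handle attached to $S$ along an arc that meets $S$ only in its ends, both on the same side. Let $T$ be the punctured unknotted torus. The {\it trivial stabilization} $S\#T$ is the boundary connected sum of $S$ with a split copy of $T$. The new handle can be regarded as a small unknotted tube on either side of $S$.

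\subsection{Jacobi diagrams and operators}

A Jacobi diagram is a unitrivalent graph with cyclically oriented trivalent vertices and labeled legs, modulo the AS and IHX relations. Its {\it degree} here is the number of trivalent vertices. The connected diagrams of degrees $0$ and $1$ are {\it struts} and {\it tripods}. We fix an arbitrary $N\geq1$ and work modulo diagrams of degree greater than $N$.

We write diagrams as tensors of a Lie algebra with an invariant scalar product. Thus $\la x,y\ra$ is a strut, $\la [x,y],z\ra$ is a tripod, and the product is the disjoint union. This is only a notation, and all identities below are identities of diagrams. Let $\cO_m$ be the space of series of diagrams with legs labeled $x_1,\dots,x_m$. We call its elements {\it functions}, and we allow them to carry further legs as parameters. The derivative $p_i$ with respect to $x_i$ acts by gluing to a leg $x_i$ in all possible ways.

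Let $k$ be a series of connected diagrams with legs $x_1,\dots,x_m,\eta_1,\dots,\eta_n$, each having at least one $\eta$-leg. Gluing all $\eta$-legs of $\exp k$ to all the corresponding legs of a function gives an operator $A:\cO_n\to\cO_m$ with
\[
A\Big(\exp\sum_j\la\eta_j,x_j\ra\Big)=\exp k,\qquad A1=1 .
\]
Such operators are called {\it admissible}. They are closed under composition and tensor product \cite{CHM}. The degree zero part of $k$ consists of struts $\la\eta_j,\eta_l\ra$ and $\la\eta_j,x_i\ra$, and the latter form the {\it linear part} of $A$. By induction on the degree, $A$ has an admissible inverse if its linear part is invertible. The admissible automorphisms form a connected affine algebraic group $\Aut(\cO_m)$, an extension of $\mathrm{GL}_m$ by a unipotent group, with the coefficients of $k$ as coordinates. When dealing with algebraic groups we extend scalars to $\mathbb C$.

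Let $\cD_m$ be the algebra of differential operators on $\cO_m$. Writing derivatives on the right, we identify it with the space $\cO_{2m}$ of {\it symbols}, which are functions of the $x_i$ and $p_i$. We write $\Aut(\cD_m)$ for the group of admissible automorphisms of this space; they need not preserve the product.

The connected symbols without parameters, modulo those without legs, form a graded Lie algebra $\mathfrak i_m$ under the commutator. If $H$ is the symplectic vector space spanned by the $x_i$ and $p_i$, the parts of $\mathfrak i_m$ of degrees $0$ and $1$ are $\mathfrak{sp}(H)$ and $\Lambda^3H$. The Lie algebra of $\Aut(\cO_m)$ is spanned by the connected symbols that have a $p$-leg. For $\sigma\in\mathfrak i_m$, the operator $\ad\sigma$ lies in the Lie algebra of $\Aut(\cD_m)$. In particular, conjugation gives a homomorphism $\Ad:\Aut(\cO_m)\to\Aut(\cD_m)$.

Let $\mu$ be the vector field of simultaneous conjugation of all variables, with one free leg. By IHX it commutes with all admissible operators and with $\mathfrak i_m$.

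\subsection{The Kontsevich integral of handlebody embeddings}

Let $V_m$ be a cube with $m$ handles attached to its top along $2m$ {\it feet}, so that $V_m\natural V_n=V_{m+n}$. All embeddings $V_n\to V_m$ fix the bottom square. Their isotopy classes are the framed $n$-component bottom tangles in $V_m$. Fix a rational Drinfeld associator $\Phi$, and parenthesize handles from the left unless stated otherwise. Composing the functor of \cite{HM} with the hair map defined there, we obtain an admissible operator $Z(e):\cO_n\to\cO_m$ for each embedding $e:V_n\to V_m$. We use the following results of \cite{HM}.

\begin{itemize}
\item[(Z1)] $Z$ is a functor, $Z(e\circ e')=Z(e)Z(e')$, and $Z(e\natural e')=Z(e)\otimes Z(e')$.
\item[(Z2)] $Z(e)$ is computed by cutting the tangle along the feet. One composes the usual Kontsevich integrals of the piece in the cube and of the caps in the handles, inserts $e^{x_i}$ on each strand through the $i$th handle, and applies the inverse of the PBW map. A single cap has value $1$. A single cup has value $\nu$, where $\nu^{-1}$ is the value of the associator in a zigzag.
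\item[(Z3)] A rational invariant of embeddings $V_m\to V_0$, of order at most $n$ with respect to crossing and framing changes, is a linear functional of $Z$ that vanishes on diagrams with more than $2n$ vertices.
\end{itemize}
By (Z2), the struts of $Z(e)$ record the homology classes and the linking numbers of the components.

To the two feet $\alpha$ of the $i$th handle we associate vector fields $\xi_\alpha$ with one free leg: $\la y,\xi_\alpha\ra$ sends $e^{x_i}$ to $ye^{x_i}$ for one foot, and to $-e^{x_i}y$ for the other. The fields of distinct feet commute, and the sum of the two fields of the $i$th handle is $\pm[x_i,p_i]$. A chord between the feet $\alpha$ and $\beta$ acts on $\cO_m$ as
\[
t_{\alpha\beta}=\la\xi_\alpha,\xi_\beta\ra .
\]
Let $D\in\Aut(\cO_m)$ be the operator that inserts $\nu$ on the core of every handle. It is a tensor power of an operator in one variable, and it is the identity in degrees less than $2$. Since $\nu$ is central, $D$ commutes with all $t_{\alpha\beta}$.

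\section{Linearization of Haar measure}\label{sec:haar}

Let $L_n$ be the completed free Lie algebra over $\Q$ on $x_1,\dots,x_n$. We write $W\cdot a$ for the adjoint action of an associative series $W$, and define $\partial_i a$ by
\[
a(\dots,x_i+\epsilon y,\dots)=a+\epsilon\,\partial_ia\cdot y+O(\epsilon^2).
\]
Let $\tr W$ be the class of $W$ modulo commutators and words of length at most one. Thus $\tr a=0$ for $a\in L_n$. The {\it divergence} of a derivation $u$ of $L_n$ is $\dv u=\sum_i\tr\partial_i(u(x_i))$. It is a cocycle, and it integrates to a cocycle $j$ on $\Aut(L_n)$ that vanishes on linear automorphisms \cite{AT,AKKN}. We obtain affine actions on series $r$ of cyclic words,
\[
u*r=u(r)+\dv u,\qquad \theta*r=\theta(r)+j(\theta).
\]
They describe how the formal measure $e^r\,dx$ transforms, up to a constant factor. Write $r\sim r'$ if $r$ and $r'$ lie in one orbit. For a Lie series $a$, put
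\[
\ell(a)=\tr\log\frac{\sinh(a/2)}{a/2},\qquad r_n=\ell(x_1)+\dots+\ell(x_n).
\]
Then $e^{r_n}dx$ is Haar measure in exponential coordinates.

\begin{theorem}\label{thm:haar}
There is $\theta\in\Aut(L_3)$ with $\theta*r_3=0$.
\end{theorem}

The corresponding statement for $r_1$ is false, since $L_1$ has only linear automorphisms.

We use the Kashiwara--Vergne theorem of Alekseev and Meinrenken \cite{AM}, in the form given by Alekseev and Torossian \cite[Section~6]{AT}. It provides a derivation $u$ of $L(x,y)$ of the form $u(x)=[x,a]$, $u(y)=[y,b]$ such that $F=\exp u$ satisfies
\[
F(x+y)=\log(e^xe^y),\qquad j(F)=\tfrac12\big(\ell(x)+\ell(y)-\ell(\log(e^xe^y))\big).
\]
Thus $F$ fixes $\ell(x)$ and $\ell(y)$, and
\begin{equation}\label{eq:KV}
F*\tfrac12\ell(x+y)=\tfrac12\ell(x)+\tfrac12\ell(y).
\end{equation}

\begin{lemma}\label{lem:haardiv}
Let $v$ be a derivation and $t$ a generator, and write $v(e^t)=\zeta e^t$. Define $\nabla\zeta$ so that $\nabla\zeta\cdot z$ is the first variation of $\zeta$ under $e^t\mapsto e^{\epsilon z}e^t$. Then
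\[
\tr\partial_t(v(t))+v(\ell(t))=\tr\nabla\zeta .
\]
\end{lemma}

\begin{proof}
Let $B(s)=s/(e^s-1)$. Then $v(t)=B(t)\cdot\zeta$ and $\nabla\zeta=\partial_t\zeta\,B(t)$. Differentiating the factor $\zeta$ in $v(t)$ therefore contributes $\tr\nabla\zeta$. With $\zeta$ held fixed,
\[
\tr\partial_t(t^k\cdot\zeta)=-\sum_{i=0}^{k-1}\tr\big(t^i\,(t^{k-1-i}\cdot\zeta)\big)=-\tr(t^{k-1}\zeta),
\]
so differentiating $B(t)$ contributes $-\tr\big(\frac{B(t)-1}{t}\zeta\big)$. The derivative of $\log\frac{\sinh(s/2)}{s/2}$ is $\frac{B(s)-1}{s}+\frac12$, so this contribution cancels $v(\ell(t))$.
\end{proof}

For distinct generators $c,t$ and a power series $\phi$ with $\phi(0)\neq0$, the automorphism $c\mapsto\phi(t)\cdot c$ that fixes the other generators is called a {\it shear}. Its cocycle is $j=\tr\log(\phi(t)/\phi(0))$.

\begin{lemma}\label{lem:klein}
In $L(c,t)$ we have $\ell(c)+\ell(t)\sim\frac12\ell(c)+\tr k(t)$ for some power series $k$.
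\end{lemma}

\begin{proof}
Put $g=e^t$ and define $\pi:L(x,y)\to L(c,t)$ by $\pi(x)=c$ and $\pi(y)=g\cdot c$. We omit $\pi$ in the computation. With $a,b$ as above, define a derivation $\hat u$ by
\[
\hat u(c)=[c,a],\qquad \hat u(g)=\zeta g,\qquad \zeta=g\cdot a-b .
\]
It raises the degree in $c$, so it can be exponentiated. Since $\hat u(y)=[\zeta,y]+[y,g\cdot a]=[y,b]$, we have $\hat u\pi=\pi u$. The chain rule gives
\[
\partial_c[c,a]=-a+x(\partial_xa+\partial_ya\,g),\qquad
\nabla\zeta=-(g\cdot a)-(g\,\partial_ya-\partial_yb)\,y .
\]
By Lemma~\ref{lem:haardiv} and the relation $gx=yg$,
\[
\hat u*\ell(t)=\tr(x\,\partial_xa+y\,\partial_yb)+\tr\big(\partial_ya\,(gx-yg)\big)=\pi(\dv u).
\]
Hence $\hat u*(\pi r+\ell(t))=\pi(u*r)$ for every $r$, and so $\exp(\hat u)*(\pi r+\ell(t))=\pi(F*r)+\ell(t)$. As $\pi\ell(x)=\pi\ell(y)=\ell(c)$, equation \eqref{eq:KV} gives
\[
\ell(c)+\ell(t)\sim\tfrac12\ell\big((1+e^t)\cdot c\big)+\ell(t).
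\]
Now apply the shear $c\mapsto(1+e^t)^{-1}\cdot c$.
\end{proof}

The construction of \cite{Enr,AKKN} for the punctured torus leads to the series $1-e^t$ in place of $1+e^t$. The last step is possible because $1+e^t$ is invertible.

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
Call the generators $c,t,w$. By Lemma~\ref{lem:klein},
\[
r_3\sim\tfrac12\ell(c)+\ell(w)+\tr k(t).
\]
Apply $F^{-1}$ in the variables $c,w$, and then the linear map $c\mapsto c-w$. By \eqref{eq:KV} this changes $\frac12\ell(c)+\lambda\ell(w)$ into $\frac12\ell(c)+(\lambda-\frac12)\ell(w)$, for any $\lambda$. Doing it twice, we get $r_3\sim\frac12\ell(c)+\tr k(t)$. This expression does not contain $w$, and two shears of $w$ remove its two terms.
\end{proof}

\section{The Lie algebra generated by struts and tripods}\label{sec:algebra}

A cyclic word defines a function, namely a wheel. A derivation $u$ of $L_m$ defines the vector field $X_u=\sum_i\la u(x_i),p_i\ra$, whose divergence is the wheel $\dv u$. Since $\dv$ is a cocycle, the map
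\[
u\longmapsto X_u^\circ=X_u+\tfrac12\dv u\in\mathfrak i_m
\]
is a homomorphism of Lie algebras.

\begin{definition}
Let $\fk^\circ\subset\mathfrak i_m$ be the Lie subalgebra generated by all struts and tripods. Put $J=\exp r_m$ and $\fk=J^{-1/2}\,\fk^\circ J^{1/2}$.
\end{definition}

\begin{proposition}\label{prop:fields}
Let $u$ be a derivation of the free Lie algebra on $n\leq m-2$ of the variables, with $u*r_n=0$. Then $X_u\in\fk$.
\end{proposition}

\begin{proof}
We have $J^{-1/2}X_u^\circ J^{1/2}=X_u+\frac12u*r_n=X_u$. So it suffices to show that $u$ belongs to the Lie algebra $\fv=\{v: X_v^\circ\in\fk^\circ\}$, which contains all linear and quadratic derivations.

Let $x_1,\dots,x_n$ be the given variables, and let $y,z$ be two others. We write $(y\mapsto a)$ for the derivation that sends $y$ to $a$ and kills the other generators. For an associative word $W$ in $x_1,\dots,x_n$, put $E_{yz}(W)=(y\mapsto W\cdot z)$, and define $E_{yy},E_{zy},E_{zz}$ in the same way. These lie in $\fv$ when $W$ has length at most one. We have
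\begin{align*}
[E_{yz}(W),E_{yy}(x_i)]&=E_{yz}(x_iW),\\
[E_{zy}(W'),E_{yz}(W)]&=E_{yy}(WW')-E_{zz}(W'W).
\end{align*}
By the first relation and symmetry, all $E_{yz}(W)$ and $E_{zy}(W)$ lie in $\fv$. By the second, the class of $E_{yy}(W)$ modulo $\fv$ depends only on $\tr W$. Next,
\[
[(z\mapsto x_i),E_{yz}(W)]=(y\mapsto W\cdot x_i),
\]
so $(y\mapsto w)\in\fv$ for all $w\in L_n$. Finally,
\[
[(x_i\mapsto y),(y\mapsto w)]=E_{yy}(\partial_iw)-(x_i\mapsto w).
\]
It follows that $u\equiv E_{yy}(W)$ modulo $\fv$ for any $W$ with $\tr W=\dv u$.

Now $\dv u=-u(r_n)$ is a linear combination of terms $\tr(x_i^{2l-1}b)$ with $b\in L_n$. By polarization it is a linear combination of terms $\tr w^{2l}$ with $w\in L_n$. It remains to show that $E_{yy}(W)\in\fv$ for $W=w^{2l}$. Applying $E_{yz}(W)$ and then $E_{zy}(1)$ to the strut $\la y,y\ra$, we see that the function $\la y,W\cdot y\ra$ lies in $\fk^\circ$. Since $W$ acts as a self-adjoint operator, the gradient of this function in $y$ is $2W\cdot y$. Therefore
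\[
\big[\la p_y,p_y\ra,\la y,W\cdot y\ra\big]=4X^\circ_{E_{yy}(W)},
\]
where $p_y$ is the derivative in $y$. This completes the proof.
\end{proof}

\begin{proposition}\label{prop:casimir}
If $m\geq5$, then $t_{\alpha\beta}\in\fk$ for all feet $\alpha,\beta$.
\end{proposition}

\begin{proof}
Put $\xi_\alpha^\circ=J^{1/2}\xi_\alpha J^{-1/2}$. We must show that $\la\xi^\circ_\alpha,\xi^\circ_\beta\ra\in\fk^\circ$. Let $y$ be the variable of a handle that has neither $\alpha$ nor $\beta$ as a foot. By Lemma~\ref{lem:haardiv}, the field $\la y,\xi_\alpha\ra$ satisfies the hypothesis of Proposition~\ref{prop:fields}. Hence $\la y,\xi_\alpha^\circ\ra\in\fk^\circ$, and likewise for $\beta$. A bracket with $\la p_y,p_y\ra$ gives $\la p_y,\xi^\circ_\beta\ra\in\fk^\circ$. We have
\[
\big[\la p_y,\xi^\circ_\beta\ra,\la y,\xi^\circ_\alpha\ra\big]=
\begin{cases}
\la\xi^\circ_\alpha,\xi^\circ_\beta\ra & \text{if }\alpha\neq\beta,\\
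\la\xi^\circ_\alpha,\xi^\circ_\alpha\ra\pm\la[y,p_y],\xi^\circ_\alpha\ra & \text{if }\alpha=\beta .
\end{cases}
\]
This settles the case $\alpha\ne\beta$. The field $[y,p_y]$ commutes with $J$, so up to sign it is the sum of the $\xi^\circ$ over the two feet of the handle $y$. The last term therefore lies in $\fk^\circ$ by the first case.
\end{proof}

\section{The Zariski closure of the mapping class group}\label{sec:closure}

\subsection{The action on differential operators}

Let $\Sigma_m$ be $\partial V_m$ with the interior of the bottom square removed, and let $\Gamma_m$ be its mapping class group relative to the boundary. The disk-band decomposition by the longitudes and meridians of the handles identifies $\Sigma_m\times I$ with $V_{2m}$, parenthesized as $V_{2m-2}\natural V_2$. For $\gamma\in\Gamma_m$ we write $Z(\gamma)\in\Aut(\cO_{2m})$ for $Z(\gamma\times\id)$.

Let $\iota:V_{2m}\to V_m$ be the embedding of $\Sigma_m\times I$ as a collar, pushed slightly inward. Together with a smaller copy of $V_m$ inside the collar, it gives an embedding
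\[
\Omega_m:V_{2m}\natural V_m\longrightarrow V_m .
\]
Here the disk of $\Sigma_m$ is based along the front edge of the bottom square, and this base is then moved to the left of the inner copy. Define $q=q_m:\cO_{2m}\to\cD_m$ by
\[
q(\phi)\psi=Z(\Omega_m)(\phi\otimes\psi).
\]
Restricting $\Omega_m$ to its two summands gives
\begin{equation}\label{eq:vacuum}
q(\phi)1=Z(\iota)\phi,\qquad q(1)=1 .
\end{equation}

\begin{lemma}\label{lem:rho}
The operator $q$ is admissible and invertible. The representation $\rho(\gamma)=qZ(\gamma)q^{-1}$ of $\Gamma_m$ in $\Aut(\cD_m)$ has the following properties.
\begin{itemize}
\item[(a)] Its linear part is the usual representation $\Gamma_m\to\Sp(H)$.
\item[(b)] If $\delta$ is a homeomorphism of $V_m$, then $\rho(\delta|_{\Sigma_m})=\Ad Z(\delta)$.
\item[(c)] If $\sigma\in\mathfrak i_k\subset\mathfrak i_m$, then $q_m^{-1}(\ad\sigma)q_m=(q_k^{-1}(\ad\sigma)q_k)\otimes1$.
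\end{itemize}
\end{lemma}

\begin{proof}
Label the legs on the inner copy of $V_m$ by $p_i$, and those on the collar by $\eta_j$. Since $q(1)=1$, the only connected diagrams in $Z(\Omega_m)$ without an $\eta$-leg are the struts $\la p_i,x_i\ra$. Removing them gives the symbol of $q(e^{\la\eta,x\ra})$. So $q$ is admissible.

For $m=1$, the linear part of $q$ records the homology class of a curve in $V_1$ and its linking number with the core. It sends the meridian to $\pm p_1$ and the longitude to $x_1$ plus a multiple of $p_1$.

The embedding $\Omega_m$ is $\Omega_{m-1}\natural\Omega_1$ composed with a braiding and a change of parentheses of the four blocks $V_{2m-2}$, $V_{m-1}$, $V_2$, $V_1$. By (Z2), these contribute a series $R$ of chord diagrams on four strands, with constant term $1$, in which each strand acts on its block through $\mu$. In tensor notation $R=\sum R_1\otimes R_2\otimes R_3\otimes R_4$, and
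\begin{equation}\label{eq:recursion}
q_m(\phi\otimes\phi')=\sum q_{m-1}(R_1\phi)R_2\otimes q_1(R_3\phi')R_4 .
\end{equation}
As $\mu$ has degree one, the linear part of $q_m$ is the sum of $m$ copies of that of $q_1$. It is therefore invertible and preserves the symplectic form up to sign. This proves the first assertion and (a).

For (b), take $\delta$ to be a product on the collar. Then $\delta\circ\Omega_m=\Omega_m\circ((\delta|_{\Sigma_m}\times\id)\natural\delta)$, so $Z(\delta)q(\phi)=q(Z(\delta|_{\Sigma_m})\phi)Z(\delta)$.

For (c), by induction we may take $k=m-1$. The derivation $\ad\sigma$ kills $R_2$, and $q_k^{-1}(\ad\sigma)q_k$ commutes with $R_1$, because both $R_i$ are built from $\mu$. The claim follows from \eqref{eq:recursion}.
\end{proof}

\subsection{Braids and handle slides}

Let $\bP\subset\Aut(\cO_m)$ be the group generated by the exponentials of Lie polynomials in the $t_{\alpha\beta}$. A framed braid on the $2m$ feet that permutes the handles, preserving the order of the two feet of each, defines a homeomorphism $\delta$ of $V_m$. By (Z2), $Z(\delta)$ is the product of an element of $\bP$ and a permutation of the variables.

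Let $\delta_1$ be a slide of the first handle over the second. The first component of its tangle runs through handle $1$ and then through handle $2$, parallel to the second component. Let $\mathsf n$ be the corresponding substitution, which multiplies $e^{x_1}$ by $e^{x_2}$. It has the form $\exp(\pm\la x_2,\xi_\alpha\ra)$ for a foot $\alpha$ of handle $1$.

\begin{lemma}\label{lem:slide}
We have $Z(\delta_1)\in\bP\,D\,\mathsf n\,D^{-1}\,\bP$.
\end{lemma}

\begin{proof}
By (Z1) we may take $m=2$. Denote strands of the two components by $X$ and $Y$, with a star for the opposite orientation. The strands at the four feet are $X$, $X^*$, $XY$ and $Y^*X^*$. Read from the top, the piece in the cube consists of three parts: a change of parentheses of the four feet, the tangle
\[
C:\ X^*(XY)\longrightarrow(X^*X)Y\longrightarrow Y
\]
at the two middle feet, and a parenthesized framed braid on the four remaining ends. The first and third parts contribute factors in $\bP$. The value $a$ of the doubled cap in handle $2$ is a diagram on two parallel strands, so it can be slid past the first part. What remains is $\mathsf n$, with the product of $a$ and $Z(C)$ inserted on the two strands entering handle $2$.

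We claim that this product is $\Delta(\nu)\,\nu_Y^{-1}$, where $\Delta$ denotes doubling and $\nu_Y$ is $\nu$ on the strand $Y$. The doubled cup is the composite
\[
(Y^*X^*)(XY)\longrightarrow Y^*(X^*(XY))\xrightarrow{\ 1\otimes C\ }Y^*Y\longrightarrow\emptyset .
\]
The first arrow is an associator on the three blocks $Y^*$, $X^*$ and $XY$, and it is followed by a diagram with no further ends. Next to such a diagram, a chord end can be moved from one block to minus the sum of the other two. A chord between two of the blocks is therefore a linear combination of the Casimir elements of the three blocks, which are central. Since $\Phi$ equals $1$ on commuting arguments, this associator contributes $1$. Thus the doubled cup has value $a'=Z(C)\nu_Y$.

Joining the doubled cup to the doubled cap gives a doubled zigzag, which is a trivial tangle. Its associator contributes the central element $\Delta(\nu)^{-1}$. So the product of $a$ and $a'$ is $\Delta(\nu)$, and the claim follows.

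Finally, $D\,\mathsf n\,D^{-1}$ is $\mathsf n$ with $\nu$ inserted in handle $1$, with $\Delta(\nu)$ inserted in handle $2$, and with $\nu^{-1}$ inserted on each component. The factors $\nu$ and $\nu^{-1}$ on the first component cancel, which leaves $\Delta(\nu)\nu_Y^{-1}$.
\end{proof}

\subsection{Determination of the closure}

Let $\bK\subset\Aut(\cD_m)$ be the connected algebraic subgroup with Lie algebra $\ad(D\fk D^{-1})$. It is the conjugate, by $\Ad(DJ^{-1/2})$, of the semidirect product of $\Sp(H)$ with the unipotent group generated by tripods.

\begin{theorem}\label{thm:closure}
For $m\geq5$ and every $N$, the Zariski closure $\bG$ of $\rho(\Gamma_m)$ is $\bK$.
\end{theorem}

\begin{proof}
Let $\Gamma'\subset\Gamma_m$ be generated by the braids and the slide above. By Propositions~\ref{prop:fields} and~\ref{prop:casimir}, the elements $\log\mathsf n$ and $t_{\alpha\beta}$ lie in $\fk$. Permutations of the variables lie in $\Sp(H)$ and commute with $J$ and $D$. Since $D$ commutes with $\bP$, Lemmas~\ref{lem:rho}(b) and~\ref{lem:slide} give
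\[
\rho(\Gamma')\subset\bK .
\]

We need two properties of $\Gamma'$. First, the twists around one or two feet act on $H$ as the transvections along $p_i$ and $p_i\pm p_j$, while the slide and the permutations generate $\mathrm{GL}_m(\Z)$ on $H_1(V_m)$. So the Zariski closure of the image of $\Gamma'$ in $\Sp(H)$ contains the commutator subgroup $Q=\mathrm{SL}_m\ltimes\mathrm{Sym}^2$ of the stabilizer of the Lagrangian spanned by the $p_i$.

Second, let $\delta_0\in\Gamma'$ be the twist around the first three feet times the inverse twist around the third. It is a bounding pair map of genus one. By (Z2), $Z(\delta_0)$ is conjugate, by associators, to
\[
\exp\Big(\pm\tfrac12\big(\la\xi_1+\xi_2+\xi_3,\xi_1+\xi_2+\xi_3\ra-\la\xi_3,\xi_3\ra\big)\Big).
\]
The term of lowest degree in its logarithm is the tripod $\pm\la[x_1,p_1],p_2\ra$.

Let $\bU_k\subset\Aut(\cD_m)$ consist of the elements that have trivial linear part and are the identity in degrees less than $k$. We prove by induction that $\rho(\Gamma_m)\subset\bU_k\bK$. For $k=0$ this is Lemma~\ref{lem:rho}(a).

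Assume it for $k$. The quotient $\bU_k/\bU_{k+1}$ is a vector space, on which $\bU_k\bK$ acts through the linear part. Hence
\[
M=\bU_k/\bU_{k+1}(\bU_k\cap\bK)
\]
is a rational $\Sp(H)$-module. Sending $uw$, with $u\in\bU_k$ and $w\in\bK$, to the class of $u$ defines a cocycle $c:\bU_k\bK\to M$ that vanishes on $\bK$. We must show that $c\circ\rho=0$.

The restriction of $c\circ\rho$ to the Torelli group is a $\Gamma_m$-equivariant homomorphism that kills $\delta_0$. By Johnson's theorem \cite{Joh}, the Torelli group is the normal closure of $\delta_0$. So $c\circ\rho$ descends to $\Sp_{2m}(\Z)$. By Raghunathan's theorem \cite{Rag}, $H^1(\Sp_{2m}(\Z);M)=0$. Hence there is $v\in M$ with
\[
c(\rho(\gamma))=\gamma v-v\qquad\text{for all }\gamma\in\Gamma_m .
\]
The vector $v$ is fixed by $\Gamma'$, hence by $Q$. Therefore $v=\sum_{d\geq0}v_d$, where $v_d$ is a highest weight vector of weight $(d,\dots,d)$, or zero.

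Let $\tau$ be the Dehn twist along the longitude of the last handle. Let $\lambda\subset\bK$ be the one-dimensional torus generated by $DJ^{-1/2}\la x_1,p_1\ra J^{1/2}D^{-1}\in\mathfrak i_1$. Since $Z(\tau)$ acts only on the last factor of $\cO_{2m-2}\otimes\cO_2$, Lemma~\ref{lem:rho}(c) shows that $\lambda$ commutes with $\rho(\tau)$. By the cocycle identity, $\lambda$ fixes $c(\rho(\tau))=\sum_d(\tau-1)v_d$. But $(\tau-1)v_d$ has weight $d$ under $\lambda$, up to sign, and $v_0$ is invariant. So $\tau v=v$. As $\tau$ and $Q$ generate a Zariski dense subgroup of $\Sp(H)$, the vector $v$ is invariant and $c\circ\rho=0$. This completes the induction. Since $\bU_{N+1}$ is trivial, $\bG\subset\bK$.

The group $\bG$ maps onto $\Sp(H)$. The unipotent radical of $\bK$ is generated in degree one and has abelianization $\Lambda^3H$. The image of $\bG\cap\bU_1$ in $\Lambda^3H$ is an $\Sp(H)$-submodule. By the formula for $\delta_0$ it contains $x_1\wedge p_1\wedge p_2$, which generates $\Lambda^3H$. A closed subgroup of a unipotent group that maps onto the abelianization is the whole group. Hence $\bG=\bK$.
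\end{proof}

\section{Finite type invariants of surface ribbons}\label{sec:surfaces}

\subsection{Knotted tubes}

\begin{theorem}\label{thm:main}
Let $S_0$ be a surface ribbon of genus at least two. Let $S$ be obtained from $S_0$ by attaching tubes along three disjoint arcs whose six ends lie on the same side of $S_0$. Then $S\approx S_0\#3T$.
\end{theorem}

\begin{proof}
Let $f$ have order at most $n$, and take $N\geq2n$.

We first construct the contraction. Let $\theta$ be as in Theorem~\ref{thm:haar}, and let $E_s$ multiply $x_1,x_2,x_3$ by $s$. Both act on $\cO_3$ by substitution. Put
\[
\Lambda_s=D\,\theta^{-1}E_s\,\theta\,D^{-1}.
\]
This admissible operator is polynomial in $s$, and the image of $\Lambda_0$ consists of functions that do not depend on $x_1,x_2,x_3$. For $s\neq0$ the automorphisms $\theta^{-1}E_s\theta$ fix $r_3$ under the affine action, so their infinitesimal generator $u$ satisfies $u*r_3=0$. By Proposition~\ref{prop:fields} and Theorem~\ref{thm:closure} with $m=5$, we have $\Ad(\Lambda_s\otimes1)\in\bG$.

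Put $\gamma_s=q_3^{-1}\Ad(\Lambda_s)q_3$. By Lemma~\ref{lem:rho}(c), the operator $\gamma_s\otimes1$ lies in the Zariski closure of $Z(\Gamma_5)$. By \eqref{eq:vacuum},
\begin{equation}\label{eq:contract}
Z(\iota)\gamma_s\phi=\Lambda_s\,q_3(\phi)\,\Lambda_s^{-1}1=\Lambda_sZ(\iota)\phi .
\end{equation}

Now slide the six ends into a small disk next to $\partial S_0$. A neighborhood of this disk and the three arcs, on the given side, is a copy of $V_3$, and $S=\Sigma_3\natural S_0$. Reversing the orientations of all surfaces if necessary, we may assume that $\Sigma_3$ has its standard orientation. Write $S_0=\Sigma_2\natural S_1$ as an abstract surface, so that $S_0\times I=V_{4+r}$ for some $r\geq0$. The embedding of $S\times I$ then factors as
\[
V_6\natural V_{4+r}\xrightarrow{\ \iota\natural\id\ }V_3\natural V_{4+r}\xrightarrow{\ e\ }V_0 ,
\]
where the blocks $V_2$, $V_2$, $V_r$ of $V_{4+r}$ are parenthesized onto the first summand in turn.

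An embedding of $S\times I$ determines a surface ribbon, and crossing and framing changes are band moves. By (Z3), $f$ is given on these embeddings by a functional $w$ of $Z$. Precomposition with $\gamma\in\Gamma_5$, acting on $\Sigma_3\natural\Sigma_2\subset S$, does not change the image surface. Hence
\[
f(S)=w\big(Z(e)\,(Z(\iota)\otimes1)\,(A\otimes1)\big)
\]
for every $A\in Z(\Gamma_5)$. The right side is a regular function of $A\in\Aut(\cO_{10})$, so the equality also holds for $A=\gamma_s\otimes1$. By \eqref{eq:contract},
\[
f(S)=w\big(Z(e)\,(\Lambda_sZ(\iota)\otimes1)\big)\qquad\text{for all }s\neq0 .
\]
This is a polynomial identity in $s$, so it holds for $s=0$. There it involves $Z(e)$ only through its values on functions $1\otimes\psi$. By (Z1), these depend only on the restriction of $e$ to $V_{4+r}=S_0\times I$. Thus $f(S)$ does not depend on the embedding of $V_3$. The trivial embedding gives $S_0\#3T$.
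\end{proof}

\begin{corollary}\label{cor:handlebody}
Let $V\subset S^3$ be a handlebody of genus $g\geq5$, and let $S_V$ be $\partial V$ with an open disk removed. Then $S_V\approx T\#\cdots\#T$, with $g$ summands. The surfaces $S_V$ of each such genus fall into infinitely many isotopy classes.
\end{corollary}

\begin{proof}
Any three handles of $V$ are tubes on one side of the boundary of the rest, which has genus at least two. By Theorem~\ref{thm:main} we can replace them by trivial handles, and we repeat this until all handles are trivial.

By van Kampen's theorem, $\pi_1(S^3\setminus S_V)\cong\pi_1(S^3\setminus V)*F_g$, where $F_g$ is free of rank $g$. Let $V$ be a knotted solid torus with $g-1$ trivial handles. By uniqueness of free product decompositions, distinct knot groups give distinct surfaces.
\end{proof}

\subsection{Stabilization and surfaces of large genus}

\begin{corollary}\label{cor:stable}
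{\rm (a)} If $S'$ is obtained from $S$ by attaching $k$ tubes in succession, on either side, then $S'\#4T\approx S\#(k+4)T$.

{\rm (b)} If $S$ and $S'$ have the same oriented link as boundary, then $S\#aT\approx S'\#bT$ for some $a,b\geq0$.
\end{corollary}

\begin{proof}
If $f$ is of finite type, so is $S\mapsto f(S\#T)$. Hence $\approx$ is preserved by trivial stabilization, and in (a) it suffices to take $k=1$. Regard two of the four trivial handles as tubes on the same side as the given one, and apply Theorem~\ref{thm:main} with $S_0=S\#2T$. Part (b) follows, since any two connected Seifert surfaces of a link are related by attaching and removing tubes \cite[Theorem~8.2]{Lic}.
\end{proof}

In particular, a rational finite type invariant that is unchanged by trivial stabilization depends only on the boundary. In large genus this hypothesis can be dropped.

\begin{theorem}\label{thm:large}
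For all $n\geq 0$ and $b\geq1$ there is $g_0$ with the following property. For $g\geq g_0$, the rational invariants of order at most $n$ of surface ribbons of genus $g$ with $b$ boundary components are exactly the functions $S\mapsto v(\partial S)$, where $v$ is a rational Vassiliev invariant of order at most $n$ of oriented $b$-component links.
\end{theorem}

\begin{proof}
A band move changes the boundary by crossing changes inside a ball. So $v(\partial S)$ has order at most $n$ when $v$ does.

Conversely, let $C_g$ be the $\Q$-span of the surface ribbons of genus $g$ with $b$ boundary components, modulo the alternating sums over $n+1$ band moves. Put the surfaces in standard disk-band form, with $g$ crossed pairs of bands and $b-1$ single bands. Any two embeddings of this form are related by band moves. Consequently, modulo sums over more moves, an alternating sum over $k$ moves depends up to sign only on the arrangement of these moves along the bands. Choosing one realization of each arrangement with $k\leq n$ gives a finite spanning set of $C_g$.

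An arrangement involves at most $2n$ bands. If $g>2n$, some crossed pair is not involved, and we can choose the realization so that this pair is a trivial handle. Thus the map $C_{g-1}\to C_g$ given by $S\mapsto S\#T$ is surjective for $g>2n$. The dimensions are finite, so there is $g_0$ such that $C_g\to C_{g+1}$ is an isomorphism for all $g\geq g_0$.

An invariant $f$ of order at most $n$ in genus $g\geq g_0$ is then a functional on the direct limit of these spaces. So it extends to an invariant of order at most $n$, in all genera, that is unchanged by trivial stabilization. By Corollary~\ref{cor:stable}(b), $f(S)=v(\partial S)$ for a link invariant $v$.

Finally, choose $n+1$ crossings in a connected link diagram and apply Seifert's algorithm. Changing one of these crossings inserts a full twist in the corresponding band. The alternating sum of $v$ over the crossing changes is thus an alternating sum of $f$ over $n+1$ band moves, and it vanishes.
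\end{proof}

\subsection{A relation to the fundamental heap}

Let $h(S)$ be the fundamental heap of \cite{SZ}. It is the group with one generator for each boundary arc of a diagram, and a relation $z=xu^{-1}v$ wherever an arc $x$ passes under a band with edges $u,v$ and continues as $z$. In the diagram of a trivial handle, the relations identify the incoming and outgoing arcs and leave one further free generator \cite[Section~3.1]{SZ}. So $h(S\#T)\cong h(S)*\Z$.

\begin{corollary}\label{cor:heap}
For every surface ribbon $S$ there are an integer $k$ and a surface ribbon $S'$ with the same boundary, such that
\[
S\#kT\approx S',\qquad h(S\#kT)\cong h(S)*F_k,\qquad h(S')\text{ is free}.
\]
\end{corollary}

\begin{proof}
By \cite[Section~3.4]{SZ}, finitely many tubes turn $S$ into a surface with free fundamental heap. Add four trivial handles and apply Corollary~\ref{cor:stable}(a).
\end{proof}

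\begin{example}
An unknotted annulus with $p\geq2$ full twists has fundamental heap $\Z*\Z_p$ \cite[Section~3.1]{SZ}. Corollary~\ref{cor:heap} gives two Seifert surfaces of its boundary with the same rational finite type invariants, one with fundamental heap $F_{k+1}*\Z_p$ and one with a free fundamental heap. They are distinguished by their numbers of colorings by finite cyclic heaps.
\end{example}

The last example shows that Theorem~\ref{thm:main} fails in every positive characteristic.

\begin{example}\label{ex:clasp}
Let $a_1,b_1,a_2,b_2$ be the bands of $T\#T$, named so that the non-zero entries of the Seifert matrix are a $1$ at $(a_1,b_1)$ and a $1$ at $(a_2,b_2)$. Let $S$ be obtained by clasping $a_1$ with $b_2$ once. The bands $b_1$ and $a_2$ still bound disks, so $S$ is a disk with two tubes, and $S\#4T\approx T\#5T$ by Corollary~\ref{cor:stable}. The Seifert matrices of these two surfaces have ranks $7$ and $6$ over every field.

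For a prime $p$ and a fixed topological type, every $\mathbb F_p$-valued function of the Seifert matrix modulo $p$ is a polynomial in its entries. A band move adds a fixed matrix to the Seifert matrix. So the indicator function of rank $7$ is an $\mathbb F_p$-valued finite type invariant, and it separates the two surfaces.
\end{example}

\begin{remark}
We do not know whether the numbers three and two in Theorem~\ref{thm:main} are optimal, and the proof of Theorem~\ref{thm:large} gives no value for $g_0$. It remains open whether rational finite type invariants distinguish incompressible Seifert surfaces, and whether finite type invariants with arbitrary coefficients distinguish all surface ribbons.
\end{remark}

\end{document}
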